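\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\D}{\mathcal{D}}
\newcommand{\lin}{\mathrm{lin}}

\title[The Dini threshold for a system of damped wave equations]{A short proof of the Dini threshold for a weakly coupled system of semi-linear damped wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{26A15, 35A01, 35B44, 35L52}
\keywords{Damped wave equations; Weakly coupled system; Dini condition; Global existence; Blow-up}

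\begin{document}

\begin{abstract}
We consider two damped wave equations coupled through $|v|^p\mu_1(|v|)$ and $|u|^q\mu_2(|u|)$, where $p<q$ lie on the critical curve and $\mu_1,\mu_2$ are moduli of continuity. Dao and Reissig stated that the Dini condition for $(\mu_1^q\mu_2)^{1/(q+1)}$ separates global existence from blow-up. We give a short proof of their global existence theorem, in dimensions $n=1,2$, which needs only the weaker Dini condition for $\mu_1^q\mu_2$. It follows that their blow-up theorem is false as stated. A second short argument proves blow-up, in every dimension, when the weaker condition fails.
\end{abstract}

\maketitle

%==========================================================
\section{Introduction}
The background of this note is the Cauchy problem
\begin{equation}\label{single}
\begin{cases}
u_{tt}-\Delta u+u_t=|u|^p, & x\in\R^n,\ t\ge 0,\\
u(0,x)=u_0(x),\quad u_t(0,x)=u_1(x), & x\in\R^n.
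\end{cases}
\end{equation}
Todorova and Yordanov \cite{TY} identified the Fujita exponent $1+2/n$ as the borderline between small data global existence and blow-up for \eqref{single}, and Zhang \cite{Zhang} placed the borderline value on the side of blow-up. Ebert, Girardi and Reissig \cite{EGR} refined this picture by taking the right-hand side $|u|^{1+2/n}\mu(|u|)$ with a modulus of continuity $\mu$. The outcome is then decided by the Dini condition $\int_0^c\mu(s)s^{-1}\,ds<\infty$.

For two damped wave equations coupled through $|v|^p$ and $|u|^q$, the role of the Fujita exponent is played by the curve
\[
\frac{1+\max\{p,q\}}{pq-1}=\frac n2,
\]
see \cite{Narazaki,NW,SW}. For $(p,q)$ on this curve with $1<p<q$, Dao and Reissig \cite{DR} studied the system
\begin{equation}\label{system}
\begin{cases}
u_{tt}-\Delta u+u_t=F(v):=|v|^{p}\mu_1(|v|), & x\in\R^n,\ t\ge 0,\\
v_{tt}-\Delta v+v_t=G(u):=|u|^{q}\mu_2(|u|), & x\in\R^n,\ t\ge 0,\\
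(u,u_t,v,v_t)(0,x)=(u_0,u_1,v_0,v_1)(x), & x\in\R^n.
\end{cases}
\end{equation}
Their Theorem 1.1 gives global small data solutions for $n=1,2$ if the integral
\begin{equation}\label{oldint}
\int_0^c\mu_1(s)^{\frac{q}{q+1}}\mu_2(s)^{\frac1{q+1}}\,\frac{ds}{s}
\end{equation}
converges, and their Theorem 1.2 asserts blow-up if it diverges. The same integral and the same scheme of proof have recently been used for other types of damping in \cite{TDC1,TDC2}.

Our aim is to treat \eqref{system} by simpler arguments. We recover the existence theorem of \cite{DR} in full, under a weaker hypothesis and with better decay. \emph{We do not prove the blow-up theorem of \cite{DR} as stated, because it is false} (Example \ref{counter}). We prove a corrected version instead. For $n=1,2$ the two results show that the true threshold is the Dini condition for
\[
\mu_*(s):=\mu_1(s)^q\mu_2(s),
\]
and not for its $(q+1)$-th root.

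Both proofs insert one equation into the other. To see what to expect, suppose that $v$ behaves like the heat kernel. Then $F(v)$ has mass about $t^{\sigma-1}\mu_1$, where $\sigma>0$ is given by \eqref{curve} below and the moduli are evaluated at negative powers of $t$. Since $\sigma>0$, integration in time preserves the factor $\mu_1$, so $u$ has mass about $t^\sigma\mu_1$. Hence $G(u)$ has mass about $t^{-1}\mu_1^q\mu_2$, and this is the only quantity that has to be integrable.

For existence we keep the idea of a weighted loss of decay from \cite{DR}, but take $\mu_1$ itself as the weight. One Lipschitz estimate in Lebesgue spaces then suffices. There is no distinction of cases, no Gagliardo--Nirenberg inequality and no Sobolev norm of the nonlinear terms. For blow-up we use the cut-off functions of \cite{DR} and the observation of Ikeda and Sobajima \cite{IS}, also used in \cite{EGR,DR}, that the error terms live on a shell and therefore measure the growth of the tested integral. Eliminating one unknown is customary in the test function method for systems, see for instance \cite{ISW}, and a related use of shells for scalar Dini conditions appears in \cite{KS}. Here H\"older's inequality and a telescoping sum replace the convexity argument, the averaging over scales and the system of differential inequalities of \cite{DR}.
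\medskip

\textbf{Notations}
\begin{itemize}[leftmargin=*]
\item We put $\jb{t}:=1+t$ and $\theta_m:=\frac n2\big(1-\frac1m\big)$ for $1\le m\le\infty$. The integer part of $s$ is $[s]$.
\item The relation $f\lesssim g$ means $f\le Cg$ with a constant $C$ depending only on the fixed parameters.
\item A modulus of continuity is a continuous nondecreasing function $\mu:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. Concavity is not required. A hypothesis on $\mu'$ is understood almost everywhere and includes local absolute continuity away from $0$, which is automatic if $\mu$ is concave or differentiable.
\item The space $\mathcal A:=\big((L^1\cap H^{1+[n/2]})\times(L^1\cap H^{[n/2]})\big)^2$ carries its natural norm.
\item A \emph{global weak solution} of \eqref{system} is a pair with $u,v,F(v),G(u)\in L^1_{\rm loc}([0,\infty)\times\R^n)$ such that
\begin{equation}\label{weak}
\iint F(v)\phi\,dx\,dt+\int\big((u_0+u_1)\phi(0,\cdot)-u_0\phi_t(0,\cdot)\big)dx=\iint u\,(\phi_{tt}-\Delta\phi-\phi_t)\,dx\,dt
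\end{equation}
for all $\phi\in\mathcal C_0^\infty([0,\infty)\times\R^n)$, and likewise for the second equation. In the class $\big(\mathcal C([0,\infty),H^1\cap L^\infty)\big)^2$ this is equivalent to Duhamel's formula, by standard linear theory.
\end{itemize}
\medskip

\textbf{Main results}
\medskip

Throughout the paper we assume
\begin{equation}\label{curve}
1<p<q,\qquad \frac{q+1}{pq-1}=\frac n2,\qquad\text{and we put}\quad\sigma:=\frac{q-p}{pq-1}.
\end{equation}
A direct computation gives
\begin{equation}\label{ident}
\frac n2(p-1)=1-\sigma,\qquad \frac n2(q-1)=1+q\sigma,\qquad 0<\sigma<\min\Big\{1,\frac n2\Big\}.
\end{equation}

\begin{theorem}[\textbf{Global existence}]\label{thm:global}
Let $n=1,2$. Suppose that, for some $c,\Lambda>0$,
\begin{equation}\label{reg}
s\mu_j'(s)\le\Lambda\mu_j(s)\quad\text{on }(0,c],\quad j=1,2,
\end{equation}
and
\begin{equation}\label{dini}
\int_0^c\mu_1(s)^q\mu_2(s)\,\frac{ds}{s}<\infty.
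\end{equation}
Fix any $0<\e\le\min\big\{\frac n2-\sigma,\frac{\sigma}{4\Lambda}\big\}$ and set
\[
\ell(t):=\frac{\mu_1\big(c(1+t)^{-\e}\big)}{\mu_1(c)}.
\]
If $E:=\|((u_0,u_1),(v_0,v_1))\|_{\mathcal A}$ is sufficiently small, then \eqref{system} has exactly one solution
\[
(u,v)\in\big(\mathcal C([0,\infty),H^1\cap L^\infty)\big)^2,
\]
and for $k=0,1$ it satisfies
\begin{align*}
\|\nabla^ku(t)\|_{L^2}&\lesssim(1+t)^{-\frac n4-\frac k2+\sigma}\ell(t)E, &
\|u(t)\|_{L^\infty}&\lesssim(1+t)^{-\frac n2+\sigma}\ell(t)E,\\
\|\nabla^kv(t)\|_{L^2}&\lesssim(1+t)^{-\frac n4-\frac k2}E, &
\|v(t)\|_{L^\infty}&\lesssim(1+t)^{-\frac n2}E.
\end{align*}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{DR}. That result has the same data, the same solution class and the hypothesis \eqref{reg}. It assumes either that both $\mu_1$ and $\mu_2$ satisfy the Dini condition, or that \eqref{oldint} converges. It states the above estimates with $\ell$ replaced by $1$ in the first case, and by $(\mu_1/\mu_2)^{1/(q+1)}$ evaluated at $c(1+t)^{-\e}$ in the second. On $(0,c]$ we have
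\[
\mu_*\lesssim\mu_2,\qquad \mu_*\lesssim\mu_*^{\frac1{q+1}},\qquad \mu_1\lesssim1,\qquad
\mu_1=\mu_*^{\frac1{q+1}}\Big(\frac{\mu_1}{\mu_2}\Big)^{\frac1{q+1}}\lesssim\Big(\frac{\mu_1}{\mu_2}\Big)^{\frac1{q+1}}.
\]
By the first two relations, each of those assumptions implies \eqref{dini}. By the last two, our estimates imply those of \cite{DR}.
\end{remark}

\begin{theorem}[\textbf{Blow-up}]\label{thm:blowup}
Let $n\ge1$, and let $u_0,u_1,v_0,v_1\in L^1$ satisfy
\begin{equation}\label{mass}
\int_{\R^n}(u_0+u_1)\,dx>0,\qquad\int_{\R^n}(v_0+v_1)\,dx>0.
\end{equation}
If $\mu_1,\mu_2$ are any moduli of continuity such that, for some $c>0$,
\begin{equation}\label{nondini}
\int_0^c\mu_1(s)^q\mu_2(s)\,\frac{ds}{s}=\infty,
\end{equation}
then \eqref{system} has no global weak solution.
\end{theorem}

\begin{example}\label{counter}
Let $n=1,2$ and $a_1,a_2>0$. Take $\mu_j(s)=\big(\log\frac1s\big)^{-a_j}$ for small $s>0$, continued as an increasing concave function. Then
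\begin{equation}\label{slow}
s^k\mu_j^{(k)}(s)=o\big(\mu_j(s)\big)\quad\text{as }s\to+0,\qquad j,k=1,2,
\end{equation}
so \eqref{reg} holds. Theorem \ref{thm:global} applies if $qa_1+a_2>1$, and Theorem \ref{thm:blowup} applies if $qa_1+a_2\le1$.

Now \cite[Theorem 1.2]{DR} asserts that no global solution exists if \eqref{slow} holds, \eqref{oldint} diverges, $u_0=v_0=0$, and $u_1,v_1\in L^1$ have positive integrals. In this example \eqref{oldint} diverges exactly when $qa_1+a_2\le q+1$. Thus, whenever
\[
1<qa_1+a_2\le q+1,
\]
every sufficiently small nonzero $u_1=v_1\ge0$ in $\mathcal C_0^\infty(\R^n)$ gives a counterexample to that assertion. One may take $n=1$, $p=5/2$, $q=6$ and $a_1=a_2=1$. For $n\ge3$ we make no claim when \eqref{dini} holds.
\end{example}

%==========================================================
\section{Proofs of main results}
\subsection{Global existence}
In this subsection $n=1,2$. We collect the three decay rates of the linear equation in the norms
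\[
\|w\|_{(t)}:=\jb t^{\frac n4}\|w\|_{L^2}+\jb t^{\alpha}\|\nabla w\|_{L^2}+\jb t^{\frac n2}\|w\|_{L^\infty},\qquad\alpha:=\frac n4+\frac12\in\Big[\frac n2,1\Big].
\]
The solution of $w_{tt}-\Delta w+w_t=f$ with data $(w_0,w_1)$ is $w^{\lin}+\D f$, where
\[
w^{\lin}(t)=K(t)*(w_0+w_1)+\partial_tK(t)*w_0,\qquad\D f(t)=\int_0^tK(t-\tau)*f(\tau)\,d\tau,
\]
and convolution with $K(t)$ has the symbol
\[
\widehat K(t,\xi)=\frac{e^{\lambda_+t}-e^{\lambda_-t}}{\lambda_+-\lambda_-},\qquad\lambda_\pm=-\frac12\pm\sqrt{\frac14-|\xi|^2}.
\]
The first lemma is classical. Its Fourier part is due to Matsumura \cite{Matsumura}, and the separation of a wave part from $K$ follows \cite{Nishihara,HO}. We include a proof for completeness.

\begin{lemma}\label{lem:linear}
For $t\ge0$ and $1\le m\le2$,
\begin{align}
\|w^{\lin}(t)\|_{(t)}&\lesssim\|w_0\|_{L^1\cap H^{1+[n/2]}}+\|w_1\|_{L^1\cap H^{[n/2]}},\label{lin1}\\
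\|K(t)*f\|_{(t)}&\lesssim\jb t^{\theta_m}\|f\|_{L^m\cap L^\infty}.\label{lin2}
\end{align}
\end{lemma}

\begin{proof}
We have $\operatorname{Re}\lambda_\pm\le-\min\{|\xi|^2,\frac12\}$ and $\partial_t\widehat K=\lambda_+\widehat K+e^{\lambda_-t}$. Moreover $|\widehat K|\le te^{-t/16}$ for $\frac14\le|\xi|\le1$, and $|\lambda_+-\lambda_-|\gtrsim1+|\xi|$ for all other $\xi$. Hence, for some $b>0$,
\begin{equation}\label{symbol}
(1+|\xi|)|\widehat K|+|\partial_t\widehat K|\lesssim e^{-bt\min\{|\xi|^2,1\}}.
\end{equation}
Split $w^{\lin}=w_{\rm L}+w_{\rm H}$ into the frequencies $|\xi|\le1$ and $|\xi|>1$. The norm of $|\xi|^ke^{-bt|\xi|^2}$ in $L^r(|\xi|\le1)$ is $O(\jb t^{-\frac n{2r}-\frac k2})$. We use this with $\frac1r=\frac1m-\frac12$ for the two $L^2$ norms and with $r=m$ for the $L^\infty$ norm. The H\"older and Hausdorff--Young inequalities and Plancherel's theorem give
\[
\|w_{\rm L}(t)\|_{(t)}\lesssim\jb t^{\theta_m}\big(\|w_0\|_{L^m}+\|w_1\|_{L^m}\big),\qquad
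\|w_{\rm H}(t)\|_{H^j}\lesssim e^{-bt}\big(\|w_0\|_{H^j}+\|w_1\|_{H^{j-1}}\big)
\]
for $j=1,2$. Since $H^{1+[n/2]}\subset L^\infty$ and $L^m\cap L^\infty\subset L^2$, only the $L^\infty$ part of \eqref{lin2} for $n=2$ remains to be proved.

For $n=2$ the kernel is explicit (see \cite[Chapter VI]{CH}). It vanishes for $|x|>t$, and for $|x|<t$, with $y=\sqrt{t^2-|x|^2}$,
\[
K(t,x)=\frac{e^{-t/2}}{2\pi y}+\frac{e^{-t/2}\big(\cosh(y/2)-1\big)}{2\pi y}.
\]
Both terms are nonnegative, their sum has integral $1-e^{-t}$, and the first has integral $te^{-t/2}$. The second increases with $y$, so it is at most $(1-e^{-t/2})^2/(4\pi t)\lesssim\jb t^{-1}$. Its norm in $L^{m/(m-1)}$ is therefore $O(\jb t^{-1/m})$, and
\[
\|K(t)*f\|_{L^\infty}\lesssim te^{-t/2}\|f\|_{L^\infty}+\jb t^{-\frac1m}\|f\|_{L^m}\lesssim\jb t^{-1+\theta_m}\|f\|_{L^m\cap L^\infty}.\qedhere
\]
\end{proof}

Since $\|w\|_{(t)}\le(\jb t/\jb s)^\alpha\|w\|_{(s)}$ for $s\le t$, the estimate \eqref{lin2} yields
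\begin{equation}\label{duhamel}
\|\D f(t)\|_{(t)}\lesssim\jb t^\alpha\int_0^t\jb{t-\tau}^{\theta_m-\alpha}\|f(\tau)\|_{L^m\cap L^\infty}\,d\tau,\qquad1\le m\le2.
\end{equation}
Writing $\D f(t)=\int_0^tK(s)*f(t-s)\,ds$, we also see from \eqref{lin2} that $\D$ maps $\mathcal C([0,\infty),L^2\cap L^\infty)$ into $\mathcal C([0,\infty),H^1\cap L^\infty)$. The next lemma serves for both nonlinear terms.

\begin{lemma}\label{lem:nonlinear}
Let $\Phi(w)=|w|^r\mu(|w|)$, where $r>1$ and $\mu$ satisfies \eqref{reg}, and let $m\ge\max\{1,2/r\}$. If $\|w\|_{(t)},\|\bar w\|_{(t)}\le M$ and $M\jb t^{-n/2}\le c$, then
\[
\|\Phi(w)-\Phi(\bar w)\|_{L^m\cap L^\infty}\lesssim\jb t^{-\frac n2(r-1)-\theta_m}M^{r-1}\mu\big(M\jb t^{-\frac n2}\big)\|w-\bar w\|_{(t)}.
\]
\end{lemma}

\begin{proof}
By \eqref{reg} we have $0\le\Phi'(s)\le(r+\Lambda)s^{r-1}\mu(s)$ on $(0,c]$. So $\Phi$ is Lipschitz on $[-c,c]$, and
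\[
|\Phi(w)-\Phi(\bar w)|\lesssim\mu\big(M\jb t^{-\frac n2}\big)(|w|+|\bar w|)^{r-1}|w-\bar w|.
\]
Apply H\"older's inequality with $w$, $\bar w$ and $w-\bar w$ in $L^\beta$, where $\beta=mr$ or $\beta=\infty$. As $\beta\ge2$, interpolation between $L^2$ and $L^\infty$ gives $\|\cdot\|_{L^\beta}\le\jb t^{-\theta_\beta}\|\cdot\|_{(t)}$. Finally, $r\theta_\infty\ge r\theta_{mr}=\frac n2(r-1)+\theta_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
By \eqref{reg}, the function $s^{-\Lambda}\mu_1(s)$ is nonincreasing on $(0,c]$. Since $\e\Lambda\le\sigma/4$, it follows that
\begin{equation}\label{weight}
\jb t^{\sigma/4}\ell(t)\ \text{ is nondecreasing},\qquad\jb t^{-\sigma}\le\ell(t)\le1.
\end{equation}
Let $X$ be the Banach space of pairs in $\big(\mathcal C([0,\infty),H^1\cap L^\infty)\big)^2$ for which
\[
\|(u,v)\|_X:=\sup_{t\ge0}\Big(\frac{\|u(t)\|_{(t)}}{\jb t^\sigma\ell(t)}+\|v(t)\|_{(t)}\Big)
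\]
is finite. On the closed ball $B\subset X$ with centre $0$ and radius $\rho\le c/2$ we consider
\[
\Psi(u,v):=\big(u^{\lin}+\D F(v),\ v^{\lin}+\D G(u)\big).
\]
Its components are continuous with values in $H^1\cap L^\infty$, because $F$ and $G$ are Lipschitz on $[-c,c]$. By \eqref{lin1} and \eqref{weight} we have $\|\Psi(0,0)\|_X\le C_0E$.

We measure $G(u)$ in $L^1\cap L^\infty$, which Lemma \ref{lem:nonlinear} permits since $q>1+2/n\ge2$. We measure $F(v)$ in $L^m\cap L^\infty$ with $m:=\max\{1,2/p\}$. If $n=1$, then $p=2+3/q$, so $\theta_m=0$ and $\alpha=3/4$. If $n=2$, then $p=2-\sigma$, so $\theta_m=\sigma/2$ and $\alpha=1$. In both dimensions
\begin{equation}\label{theta}
0\le\theta_m\le\sigma/2,\qquad\theta_m-\alpha>-1.
\end{equation}

Let $(u,v),(\bar u,\bar v)\in B$ have distance $d$ in $X$. Apply Lemma \ref{lem:nonlinear} to $F$ with $M=\rho$ and to $G$ with $M=\rho\jb\tau^\sigma\ell(\tau)$. For both choices $M\jb\tau^{-n/2}\le c\jb\tau^{-\e}$, because $\e\le\frac n2-\sigma$. With \eqref{ident} and $\omega(\tau):=\mu_*(c\jb\tau^{-\e})$ we obtain
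\begin{align}
\|F(v(\tau))-F(\bar v(\tau))\|_{L^m\cap L^\infty}&\lesssim\rho^{p-1}d\,\jb\tau^{\sigma-1-\theta_m}\ell(\tau),\label{Fest}\\
\|G(u(\tau))-G(\bar u(\tau))\|_{L^1\cap L^\infty}&\lesssim\rho^{q-1}d\,\jb\tau^{-1}\omega(\tau).\label{Gest}
\end{align}
We insert these bounds into \eqref{duhamel}. By \eqref{weight}, the integral arising from \eqref{Fest} satisfies
\begin{align*}
\jb t^\alpha\int_0^t\jb{t-\tau}^{\theta_m-\alpha}\jb\tau^{\sigma-1-\theta_m}\ell(\tau)\,d\tau
&\le\jb t^{\alpha+\frac\sigma4}\ell(t)\int_0^{1+t}(1+t-\tau)^{\theta_m-\alpha}\tau^{\frac{3\sigma}4-\theta_m-1}\,d\tau\\
&=C\jb t^\sigma\ell(t),
\end{align*}
where the Beta integral converges by \eqref{theta}. For \eqref{Gest}, put $s=\min\{\tau,t-\tau\}$. Since $\alpha\le1$, $\jb t\le\jb\tau+\jb{t-\tau}$ and $\omega$ is nonincreasing,
\[
\frac{\jb t^\alpha}{\jb{t-\tau}^\alpha}\,\frac{\omega(\tau)}{\jb\tau}\le\frac{\omega(\tau)}{\jb{t-\tau}}+\frac{\omega(\tau)}{\jb\tau}\le\frac{2\omega(s)}{\jb s}
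\]
(compare \cite[Lemma 2.2]{DR}). Therefore, by \eqref{dini},
\[
\jb t^\alpha\int_0^t\jb{t-\tau}^{-\alpha}\frac{\omega(\tau)}{\jb\tau}\,d\tau\le4\int_0^\infty\frac{\omega(s)}{\jb s}\,ds=\frac4\e\int_0^c\mu_*(s)\,\frac{ds}s<\infty.
\]
We have shown that
\[
\|\Psi(u,v)-\Psi(\bar u,\bar v)\|_X\le C_1\big(\rho^{p-1}+\rho^{q-1}\big)d
\]
with $C_1$ independent of $\rho$. Fix $\rho$ so small that the factor in front of $d$ is at most $1/2$. If $2C_0E\le\rho$, then $\Psi$ is a contraction of $B$ into itself. Its fixed point solves \eqref{system} and satisfies $\|(u,v)\|_X\le2C_0E$, which gives all the stated estimates.

Finally, let $(\bar u,\bar v)$ be any solution in $\big(\mathcal C([0,\infty),H^1\cap L^\infty)\big)^2$ with the same data. Suppose that the largest interval $[0,t_0]$ on which it agrees with $(u,v)$ is bounded. Since $|u|,|v|\le c/2$, both solutions are bounded by $c$ up to some time $t_1>t_0$. By \eqref{symbol} and the Lipschitz continuity of $F$ and $G$ on $[-c,c]$, the $L^2$ norm $h(t)$ of their difference satisfies $h(t)\lesssim\int_0^th(\tau)\,d\tau$ on $[0,t_1]$. Gronwall's inequality gives $h=0$ there, a contradiction.
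\end{proof}

\begin{remark}
For $n=2$ one always has $p<2$. The $L^1$ norm of $|v|^p$, which is used in \cite{DR}, is then not controlled by the norm of $v$ in $H^1\cap L^\infty$. The choice $m=2/p$ avoids this difficulty without any further assumption on the data.
\end{remark}

%==========================================================
\subsection{Blow-up result}
The following form of H\"older's inequality uses only the monotonicity of the modulus.

\begin{lemma}\label{lem:holder}
Let $\mu$ be a modulus of continuity, $r>1$ and $\lambda>0$. If $w$ and $0\le\phi\le1$ are measurable functions on a set $A$ of finite measure, then
\[
\int_A|w|\phi^{\frac1r}\le\lambda|A|+\bigg(\frac{|A|^{r-1}}{\mu(\lambda)}\int_A|w|^r\mu(|w|)\phi\bigg)^{\frac1r}.
\]
\end{lemma}

\begin{proof}
The set where $|w|\le\lambda$ contributes at most $\lambda|A|$. On the rest of $A$, apply H\"older's inequality and use $1\le\mu(|w|)/\mu(\lambda)$.
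\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
Fix an integer $\nu\ge2p/(p-1)$ and a smooth function $\varphi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. For $R>0$ put
\[
\phi_R(t,x):=\varphi\Big(\frac{t^2+|x|^4}{R^4}\Big)^\nu,\qquad
A_R:=\Big\{(t,x):\ t\ge0,\ \frac{R^4}2\le t^2+|x|^4\le R^4\Big\}.
\]
Then $|A_R|=|A_1|R^{n+2}$ and $\partial_t\phi_R(0,\cdot)=0$. Since $\nu-2\ge\nu/p\ge\nu/q$, we have for $R\ge1$
\begin{equation}\label{cutoff}
|(\partial_t^2-\Delta-\partial_t)\phi_R|\le C_2R^{-2}\phi_R^{1/p}\mathbf 1_{A_R}\le C_2R^{-2}\phi_R^{1/q}\mathbf 1_{A_R}.
\end{equation}
The support of $\phi_{R/2}$ does not meet $A_R$, and $\phi_R=1$ on it. Hence
\begin{equation}\label{shell}
\phi_R\mathbf 1_{A_R}\le\phi_R-\phi_{R/2}.
\end{equation}

Suppose that $(u,v)$ is a global weak solution. By \eqref{mass} and dominated convergence, there are $\delta>0$ and $R_0\ge1$ such that the integrals of $(u_0+u_1)\phi_R(0,\cdot)$ and $(v_0+v_1)\phi_R(0,\cdot)$ are at least $2\delta$ for $R\ge R_0$. Define the finite quantities
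\[
I_R:=\delta+\iint F(v)\phi_R\,dx\,dt,\qquad J_R:=\delta+\iint G(u)\phi_R\,dx\,dt.
\]
For $R\ge R_0$, the weak formulation \eqref{weak} and \eqref{cutoff} give
\[
\delta+J_R\le C_2R^{-2}\iint_{A_R}|v|\phi_R^{1/p}\,dx\,dt,\qquad
\delta+I_R\le C_2R^{-2}\iint_{A_R}|u|\phi_R^{1/q}\,dx\,dt.
\]
Apply Lemma \ref{lem:holder} to both integrals with $\lambda=aR^{-n}$, where $a:=\delta/(C_2|A_1|)$. The term $C_2R^{-2}\lambda|A_R|$ equals $\delta$ and cancels. By \eqref{ident} we have $n(p-1)-2=-2\sigma$ and $n(q-1)-2=2q\sigma$. Using \eqref{shell} in the second inequality, we are left with
\[
\mu_1(aR^{-n})\,J_R^p\lesssim R^{-2\sigma}I_R,\qquad
\mu_2(aR^{-n})\,I_R^q\lesssim R^{2q\sigma}\big(J_R-J_{R/2}\big).
\]
Raise the first inequality to the power $q$ and insert the second. The powers of $R$ cancel, and since $\delta\le J_{R/2}\le J_R$ we get
\[
\mu_*(aR^{-n})\lesssim\frac{J_R-J_{R/2}}{J_R^{pq}}\le\int_{J_{R/2}}^{J_R}\frac{dy}{y^{pq}}.
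\]
Now sum over $R=2^kR_0$, $k\ge0$, and write $s_k:=a(2^kR_0)^{-n}$. As $\mu_*$ is nondecreasing and $pq>1$,
\[
\int_0^{s_0}\mu_*(s)\,\frac{ds}s\le n\log2\,\sum_{k=0}^\infty\mu_*(s_k)\lesssim\int_\delta^\infty\frac{dy}{y^{pq}}<\infty.
\]
This is incompatible with \eqref{nondini}.
\end{proof}

\begin{remark}
We indicate where the argument for \cite[Theorem 1.2]{DR} breaks down. In the notation of that paper, it reaches the system $G_p'\gtrsim\theta_1(r)G_q^p$, $G_q'\gtrsim\theta_2(r)G_p^q$, and then infers $G_pG_q'\gtrsim\theta_1(r)G_q^{p+1}$ from an integration by parts. This step discards, among other terms, the integral $-\int G_pG_q''$, which need not have the required sign. The $(q+1)$-th root in the blow-up condition of \cite{DR} comes from this inequality.
\end{remark}

%==========================================================
\end{document}
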